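# Complex Monge–Ampère flows with time-dependent degeneracy: Gevrey order two is the threshold for well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study viscosity solutions of $(dd^cu)^n=e^{\partial_tu+F(t,z,u)}f(t,z)\,dV$ in a strongly pseudoconvex domain, with $f\ge0$ continuous. If $f$ is Gevrey of order $2$ in time, we prove that the Cauchy–Dirichlet problem has at most one solution, whatever the zero set of $f$. We also determine exactly which data admit a solution. For every Gevrey order $s>2$, both uniqueness and existence can fail, even for smooth admissible data.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a smooth bounded strongly pseudoconvex domain and let $0<T\le\infty$. Put
$$\Omega_T=(0,T)\times\Omega,\qquad \partial_0\Omega_T=(\{0\}\times\overline\Omega)\cup([0,T)\times\partial\Omega).$$
Write $Hu=(\partial^2u/\partial z_j\partial\bar z_k)$, and normalize $dd^c$ so that $(dd^cu)^n=\det(Hu)\,dV$. We consider
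$$\det Hu=f(t,z)\,e^{\partial_tu+F(t,z,u)}\ \text{ in }\Omega_T,\qquad u=b\ \text{ on }\partial_0\Omega_T, \tag{P}$$
under the following standing assumptions.

- $F$ is continuous on $[0,T)\times\overline\Omega\times\mathbb R$ and nondecreasing in the last variable.
- $f\ge0$ is continuous on $[0,T)\times\Omega$ and bounded on $[0,S]\times\Omega$ for each $S<T$.
- $b$ is continuous, and $b_0=b(0,\cdot)$ is plurisubharmonic (psh) in $\Omega$.

As in [EGZ], a *solution* is a viscosity solution that is continuous on $[0,T)\times\overline\Omega$.

### Previous results

Eyssidieux, Guedj and Zeriahi [EGZ, Theorems B and C] proved the comparison principle when $f>0$ or $f$ is independent of $t$. They solved (P) for time-independent $b$ when $(b_0,f\,dV)$ is *admissible*. This means that $b_0$ is a uniform limit of continuous psh functions $\psi_j$ with $(dd^c\psi_j)^n\le C_jf\,dV$ in the viscosity sense.

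Do, Le and Tô [DLT] allowed time-dependent boundary values. For $f=f(z)$ they proved that (P) is solvable if and only if the data are admissible. They showed that $\int_{\{f=0\}}(dd^cb_0)^n=0$ suffices for admissibility. They also obtained comparison results under almost-monotonicity of $f$ in $t$, and existence for certain densities whose zero sets increase with $t$.

Do and Pham [DP] treated moving zero sets under two hypotheses: $f$ is almost invariant under a family of holomorphic maps, and it vanishes exponentially fast in the direction of motion. They state that existence and uniqueness for general continuous $f\ge0$ is an open question.

The pluripotential theory [GLZ, K1, K2] allows much rougher measures, but the degenerate measure there is independent of time.

### New results

We say that $f$ is *$G^s$ in time* if it is smooth in $t$ and, for every compact $K\subset[0,T)\times\Omega$, there is $A$ such that
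$$|\partial_t^kf|\le A^{k+1}(k!)^s\quad\text{on }K,\qquad k\ge0 .$$
Only continuity is required in $z$. Recall that the plurifine topology is the coarsest topology making all psh functions continuous.

**Theorem 1.** *Let $f$ be $G^2$ in time, and put*
$$N=\{z\in\Omega:\ \partial_t^kf(0,z)=0\text{ for all }k\ge0\}.$$
*Then (P) has at most one solution. It has a solution if and only if $(dd^cb_0)^n$ puts no mass on the plurifine interior of $N$.*

This covers every time-independent density. It imposes no restriction on the zero set of $f$, since every closed set is the zero set of a nonnegative $G^2$ function. If $N$ has measure zero, then (P) is uniquely solvable for all $b$. This is the case when $f\not\equiv0$ is real analytic on $[0,T)\times\Omega$.

The exponent $2$ is sharp, and the general question in [DP] has a negative answer.

**Theorem 2.** *Let $s>2$, let $\Omega$ be the unit ball, and let $T=1$, $F=0$, $b=|z|^2-1$. For each of the following statements there is $f=f(t)\in G^s$, with $0\le f\le1$ and $f(0)>0$, for which it holds.*

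*(a) Problem (P) has a continuum of solutions.*

*(b) Problem (P) has no solution.*

Theorem 1 is new even for time-independent densities, because it identifies the admissible data.

**Corollary 3.** *Let $g\ge0$ be bounded and continuous on $\Omega$. Then $(b_0,g\,dV)$ is admissible if and only if $(dd^cb_0)^n$ puts no mass on the plurifine interior of $\{g=0\}$.*

Comparison and existence hold under a hypothesis that requires no differentiability. Put
$$L=1+\log^+(1/f)\in[1,\infty].$$

> **(H)** For every compact $K\subset\Omega_T$ there is $\Lambda\ge1$ with the following property. If $(t,z)\in K$, $h>0$ and $\Lambda hL(t,z)\le1$, then $t+h<T$, the function $f(\cdot,z)$ has at most countably many zeros in $[t,t+h]$, and
> $$\frac1h\int_t^{t+h}L(s,z)\,ds\le\Lambda L(t,z).$$

Define
$$R=\{(t,z)\in\Omega_T:\ L(\cdot,z)\text{ is integrable near }t\},$$
$$N=\Big\{z\in\Omega:\ \int_0^\delta L(t,z)\,dt=\infty\text{ for all }\delta\in(0,T)\Big\}.$$
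By Lemma 5 below, this agrees with the set $N$ of Theorem 1 when $f$ is $G^2$ in time. For discontinuous subsolutions we use one more condition.

> **(J)** For each $t\in(0,T)$, the set $\{z:(t,z)\in R,\ f(t,z)=0\}$ has Lebesgue measure zero.

**Theorem 4.** *Assume (H).*

*(a) Let $u$ be a bounded subsolution and $v$ a bounded supersolution of the equation, respectively upper and lower semicontinuous on $[0,T)\times\overline\Omega$. If $u$ is continuous in $\Omega_T$, or if (J) holds, then*
$$\sup_{\Omega_T}(u-v)\le\sup_{\partial_0\Omega_T}(u-v)_+ .$$

*(b) Suppose that*
$$\int_O(dd^cb_0)^n=0\quad\text{for every plurifine open }O\subset\Omega\text{ with }|O\setminus N|=0. \tag{A}$$
*Then (P) has a unique solution.*

Positive densities and time-independent densities satisfy both (H) and (J). Thus Theorem 4 extends Theorems B and C of [EGZ]. Condition (J) cannot simply be dropped for discontinuous $u$ (Remark 11). The explicit examples of [DP] satisfy (H), but we do not claim that (H) follows from the general hypotheses of [DP] or of [DLT, Theorem 4.13].

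The main step is Proposition 10. Mollifying a subsolution in time produces a large error near $\{f=0\}$. Under (H), this error is absorbed if the mollification is mixed, with a small *fixed* weight, into an arbitrary smooth subsolution. Optimizing over that smooth subsolution then recovers the full weight.

## 2. Preliminaries

We write $x=(t,z)$. Fix a smooth defining function $\rho$ of $\Omega$ with $\rho\le0$ and $H\rho\ge I$ on $\overline\Omega$.

Test functions are $C^1$ in $t$ and $C^2$ in $z$. An upper semicontinuous $u$ is a *subsolution* if every test function $q$ touching it from above satisfies, at the contact point,
$$Hq\ge0,\qquad \det Hq\ge fe^{\partial_tq+F(x,u)}.$$
A lower semicontinuous $v$ is a *supersolution* if $\det Hq\le fe^{\partial_tq+F(x,v)}$ whenever $q$ touches it from below with $Hq\ge0$. We denote by $(E_c)$ the equation with $F$ equal to the constant $c$.

Subsolutions have psh time slices [EGZ, Theorem A]. Conversely, a test function touching a psh function from above has $Hq\ge0$. Maxima and locally uniform limits of subsolutions are subsolutions.

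We use the following results of Bedford and Taylor. The Monge–Ampère measure of a bounded psh function does not charge pluripolar sets. Moreover:

- **Domination** [BT82]. Let $U,V$ be bounded and psh in $\Omega$, with $\limsup_{z\to\partial\Omega}(U-V)\le0$. If $(dd^cV)^n$ vanishes on $\{U>V\}$, then $U\le V$.
- **Convergence** [BT82]. If $V_j\downarrow V$, and $V_j,V,p$ are locally bounded psh functions, then $p\,(dd^cV_j)^n\to p\,(dd^cV)^n$ weakly.
- **Balayage** [BT82]. Given a bounded psh function $V$ and a ball $D$ relatively compact in its domain, there is a bounded psh $\tilde V\ge V$, equal to $V$ outside $D$, with $(dd^c\tilde V)^n=0$ in $D$.
- **Plurifine topology** [BT87, §2]. The sets $\{z\in D:p(z)>0\}$, with $D$ a ball and $p$ psh in $D$, form a basis. Every union of such sets is a countable subunion together with a pluripolar set.

By the sub-mean value inequality, a nonempty plurifine open set has positive Lebesgue measure. Hence, **if $N$ is closed in $\Omega$, condition (A) says exactly that $(dd^cb_0)^n$ vanishes on the plurifine interior of $N$.**

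### Densities satisfying (H)

Condition (H) is unchanged if $f$ is replaced by a locally comparable function. It clearly holds if $f>0$, or if $f$ is nondecreasing in $t$. In these two cases $R=\{f>0\}$, so (J) holds too.

Condition (H) also holds if $1/L$ is locally Lipschitz in $t$, uniformly in $z$, since then $L(s,z)\le2L(t,z)$ on $[t,t+h]$ for large $\Lambda$. It is preserved by products, sums and positive powers, because locally
$$L_{fg}\asymp L_f+L_g,\qquad L_{f+g}\asymp\min(L_f,L_g),\qquad L_{f^p}\asymp L_f .$$

The next lemma uses the classical interpolation proof of Remez-type inequalities; see [NSV] for related estimates.

**Lemma 5.** *Let $f$ be $G^2$ in time. Then (H) holds, the two definitions of $N$ agree, and $N$ is closed in $\Omega$. For compact $K\subset\Omega$ and $\tau_0<T$, there are $C_1,c_1>0$ such that*
$$f(t,z)\le C_1e^{-c_1/t}\qquad(z\in N\cap K,\ 0<t\le\tau_0). \tag{1}$$

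*Proof.* We work on a compact cylinder slightly larger than the compact set in question. After dividing $f$ by a constant, each $g=f(\cdot,z)$ satisfies $|g^{(k)}|\le A^k(k!)^2$ there. In particular $g\le1$.

Take $\Lambda\ge\max(2eA,13)$, large enough that the intervals in (H) stay in this cylinder. Suppose that $\ell=L(t,z)$ satisfies $\Lambda h\ell\le1$. Then $g(t)=e^{1-\ell}$. Put $m=\lceil\ell\rceil\le2\ell$.

Let $P$ be the Lagrange polynomial interpolating $g$ at $m$ distinct points of $[t,t+h]$. The remainder formula gives
$$|g(t)-P(t)|\le(Ah)^mm!\le(Ahm)^m\le e^{-m}\le e^{-\ell}.$$
Thus $P(t)\ge e^{-\ell}$. In particular, $g$ has fewer than $m$ zeros in $[t,t+h]$.

Suppose that $E=\{s\in[t,t+h]:g(s)\le e^{-\lambda}\}$ has measure $\mu h>0$. For $1\le i\le m$, let $s_i$ be the smallest point with $|E\cap[t,s_i]|=i\mu h/m$. Then $s_i\in E$ and $|s_i-s_k|\ge|i-k|\mu h/m$. Interpolation at these points gives
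$$e^{-\ell}\le P(t)\le e^{-\lambda}\sum_{i=1}^m\frac{(m/\mu)^{m-1}}{(i-1)!\,(m-i)!}\le e^{-\lambda}\Big(\frac{2e}{\mu}\Big)^m .$$
Hence $\mu\le2e\cdot e^{-(\lambda-\ell)/m}$. Integrating in $\lambda$, we obtain
$$\frac1h\int_t^{t+h}L(s,z)\,ds\le1+\ell+2em\le13\ell .$$
This proves (H).

If some derivative $g^{(k)}(0)$, $k\ge0$, is nonzero, then $\log g$ is integrable near $0$. If all of them vanish, Taylor's formula gives $g(t)\le(Akt)^k$ for every $k$. Taking $k=\lfloor1/(eAt)\rfloor$ yields (1), so $\log g$ is not integrable near $0$. Finally, (1) passes to limits in $z$, so $N$ is closed. ∎

**From here to the end of Section 7 we assume (H).**

**Lemma 6.** *The set $R$ is open and $\log f\in L^1_{\rm loc}(R)$. For each $z$, the set $\{t:(t,z)\in R,\ f(t,z)=0\}$ is at most countable.*

*Proof.* Let $(t_0,z_0)\in R$, and take $\Lambda$ for a compact neighbourhood of this point. Since $L(\cdot,z_0)$ is integrable near $t_0$, there are $t<t_0$ arbitrarily close to $t_0$ with $2\Lambda(t_0-t)L(t,z_0)<1$.

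Fix such a $t$ and put $h=2(t_0-t)$. By continuity, $\Lambda hL(t,z)<1$ for $z$ near $z_0$. For these $z$, (H) gives $\int_t^{t+h}L(s,z)\,ds\le1$ and at most countably many zeros in $[t,t+h]$. ∎

## 3. Subsolutions across the zero set

We first make subsolutions almost monotone in time, by a one-sided version of the sup-convolution used in [EGZ].

**Lemma 7.** *Let $D\subset\Omega$ be open. Let $u$ be bounded and upper semicontinuous on $[a,a')\times D$, with $u(a,\cdot)$ psh. Suppose that $u$ is a subsolution of $(E_c)$ in $(a,a')\times D$. Let $\varepsilon,C>0$ satisfy $e^{c-C}f\le\varepsilon^n$ on this cylinder. Then*
$$w(t,z)=\varepsilon\rho(z)+\max_{a\le s\le t}\big(u(s,z)-C(t-s)\big)$$
*is a bounded subsolution of $(E_c)$, and $w+Ct$ is nondecreasing in $t$. Moreover $w\ge u+\varepsilon\rho$, with equality at $t=a$, and $w$ is continuous if $u$ is.*

*Proof.* Only the subsolution property needs proof. The function $w-\varepsilon\rho$ is upper semicontinuous. Its slices are suprema of psh functions, hence psh. So if $q$ touches $w$ from above at $(t_0,z_0)$, then $Hq\ge\varepsilon I$ there.

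If the maximum is attained at $s=t_0$, then $q-\varepsilon\rho$ touches $u$ from above, and the required inequality follows. Otherwise $w(t,z_0)\ge w(t_0,z_0)-C(t-t_0)$ for all $t$ near $t_0$. Then $\partial_tq=-C$, and $\det Hq\ge\varepsilon^n\ge fe^{\partial_tq+c}$. ∎

The next lemma is needed only for discontinuous subsolutions.

**Lemma 8.** *Let $w$ be bounded on $(a,a')\times D$, psh in $z$ and nondecreasing in $t$. There is a countable set $\mathcal T$ such that, for almost every $z$, the function $w(\cdot,z)$ is continuous at every point outside $\mathcal T$.*

*Proof.* The statement is local in $z$. So we may assume that $D$ is the unit ball and $-2\le w\le-1$, and replace $w$ by $\max(w,4(|z|^2-1))$. This leaves $w$ unchanged for $|z|^2\le1/2$.

Each one-sided limit $w(t\pm,\cdot)$ now agrees almost everywhere with a subharmonic $V$ satisfying $-2\le V\le0$, and $V=4(|z|^2-1)$ near $\partial D$. For such functions,
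$$e(V):=\int_D|\nabla V|^2=\int_D(-V)\Delta V\le2\int_D\Delta V=C_0,$$
where $C_0$ depends only on $n$. If $V_1\le V_2$ are two of them and $g=V_2-V_1$, then
$$e(V_1)-e(V_2)=\int|\nabla g|^2+2\int g\,\Delta V_2\ge\int|\nabla g|^2. \tag{2}$$

The function $t\mapsto\int_Dw(t,z)\,dV$ is bounded and monotone. So for each $k$ there is a finite partition $(t_i)$ of $[a,a']$ such that the functions
$$g_i=w(t_i-,\cdot)-w(t_{i-1}+,\cdot)$$
satisfy $\|g_i\|_1\le1/k$. We have $\sum_i\|g_i\|_1\le2|D|$, and $\sum_i\|\nabla g_i\|_2^2\le C_0$ by (2).

Splitting the Fourier transform into high and low frequencies gives $\|g\|_2^2\le\eta\|\nabla g\|_2^2+C_\eta\|g\|_1^2$ for every $\eta>0$. Therefore $S_k=\sum_ig_i^2$ satisfies
$$\int_DS_k\le\eta C_0+2|D|C_\eta/k .$$
Thus $S_k\to0$ in $L^1$, and almost everywhere along a subsequence.

Let $\mathcal T$ consist of the points of all these partitions. If $w(\cdot,z)$ has a jump of size $d>0$ outside $\mathcal T$, then $S_k(z)\ge d^2$ for every $k$. This happens only for a null set of $z$. ∎

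Call a bounded subsolution *regular* if it is continuous, or if (J) holds. Thus under (J) every bounded subsolution is regular.

**Lemma 9.** *Let $w$ be a regular subsolution of $(E_c)$ in a cylinder $Q=(a,a')\times D\subset\Omega_T$, with $w+Ct$ nondecreasing in $t$. For every positive definite Hermitian matrix $A$,*
$$\partial_tw+c+\log f\le\operatorname{tr}(A\,Hw)-n-\log\det A \tag{3}$$
*as measures on $Q\cap R$.*

*Proof.* We use Gaveau's linearization [Gav], in the form
$$\log\det M=\inf_{A>0}\big(\operatorname{tr}(AM)-n-\log\det A\big),\qquad M\ge0. \tag{4}$$
It shows that (3) holds in the viscosity sense on $Q\cap\{f>0\}$.

There (3) is a linear inequality with constant coefficients and a continuous source, so it also holds in distributions. Indeed, the sup-convolutions of $w$ in all variables are semiconvex. They satisfy the inequality almost everywhere, up to a locally uniformly small error, and the singular parts of their Hessians are nonnegative. One then passes to the limit.

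Put $Z=Q\cap R\cap\{f=0\}$. By Lemma 6, each fibre $Z^z=\{t:(t,z)\in Z\}$ is countable. So $Z$ is Lebesgue null. Since $\operatorname{tr}(A\,Hw)$ is a positive measure and $\log f\in L^1_{\rm loc}(R)$, it remains to show that the positive measure $\nu=\partial_tw+C$ does not charge $Z$.

By Fubini's theorem,
$$\nu(Z)=\int\nu_z(Z^z)\,dV(z),$$
where $\nu_z$ is the Stieltjes measure of $t\mapsto w(t,z)+Ct$. If $w$ is continuous, then $\nu_z$ has no atoms, and $\nu(Z)=0$.

If (J) holds, apply Lemma 8 to $w+Ct$. For almost every $z$, all atoms of $\nu_z$ lie in the fixed countable set $\mathcal T$. By (J), $Z^z\cap\mathcal T=\emptyset$ for almost every $z$. Again $\nu(Z)=0$. ∎

## 4. Approximation by smooth subsolutions

For a uniformly bounded sequence $(u_j)$, its upper relaxed limit is
$${\limsup}^*u_j(x)=\limsup_{j\to\infty,\ y\to x}u_j(y).$$
This function is upper semicontinuous.

Let $Q=(t_1,t_2)\times B$, where $B=B(z_*,r_*)$ is a ball and $\overline Q\subset\Omega_T$. Put
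$$\Gamma=(\{t_1\}\times\overline B)\cup([t_1,t_2]\times\partial B).$$

**Proposition 10.** *Let $u_j$ be uniformly bounded regular subsolutions of $(E_c)$ in a fixed neighbourhood of $\overline Q$, and let $u={\limsup}^*u_j$. Let $\beta$ be smooth, with $u<\beta$ on $\Gamma$. Let $\mathcal L$ be the set of functions $\psi$, smooth near $\overline Q$, such that*
$$H\psi>0\ \text{ and }\ \det H\psi\ge fe^{\partial_t\psi+c}\ \text{ on }\overline Q,\qquad\psi\le\beta\ \text{ on }\Gamma .$$
*Then $u(x_0)\le\sup_{\psi\in\mathcal L}\psi(x_0)$ for every $x_0\in Q$.*

*Proof.* The set $\mathcal L$ contains $A|z|^2-A'$ for suitable constants $A,A'$. Its elements are at most $\max_\Gamma\beta$, by the maximum principle on slices. Fix $x_0=(t_0,z_0)\in Q$. Then
$$m=\sup_{\psi\in\mathcal L}\psi(x_0)$$
is finite.

**Step 1: monotonicity in time.** Put
$$Q^\delta=(t_1-\delta,t_2+\delta)\times B(z_*,r_*+\delta),$$
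$$W=\{(t,z)\in\overline{Q^\delta}:\ t\le t_1+\delta\ \text{ or }\ |z-z_*|\ge r_*-\delta\}.$$
For small $\delta>0$, all $u_j$ are subsolutions near $\overline{Q^\delta}$, and $u<\beta$ on $W$. By compactness, after discarding finitely many indices, $u_j<\beta$ on $W$.

Fix $\varepsilon>0$. Apply Lemma 7 on $Q^\delta$, with one constant $C\ge\sup_{Q^\delta}|\partial_t\beta|$ for all $j$. We obtain regular subsolutions $w_j$ such that $w_j+Ct$ is nondecreasing and
$$w_j\ge u_j+\varepsilon\rho,\qquad |w_j|\le D_0,\qquad w_j\le\beta\ \text{ on }W\cap Q^\delta,$$
with $D_0$ independent of $j$. The last inequality holds because $(t,z)\in W$ implies $(s,z)\in W$ for $t_1-\delta\le s\le t$.

Let $\Lambda$ be the constant in (H) for $\overline{Q^\delta}$, and set
$$\theta=\frac1{16\Lambda(D_0+1)} .$$

**Step 2: mollification.** Choose a smooth probability density $\kappa$, compactly supported in $(0,1)$, with $\kappa\le2$ and $\int|\kappa'|\le4$. Choose a smooth radial probability density $\chi$ supported in the unit ball of $\mathbb C^n$.

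For $0<h<\delta/2$, the set
$$K_h=\{x\in\overline Q:\ L(x)\le1/(2\Lambda h)\}$$
is a compact subset of $\{f>0\}$. Choose $r=r(h)\in(0,h]$ such that $L(t,z')\le2L(t,z)$ whenever $(t,z)\in K_h$ and $|z'-z|\le r$. Define
$$g^\sharp(t,z)=\iint g(t+hs,z+r\zeta)\,\kappa(s)\chi(\zeta)\,ds\,dV(\zeta).$$
The functions $w_j^\sharp$ are smooth near $\overline Q$ and psh in $z$. They satisfy
$$w_j^\sharp\ge w_j-Ch,\quad|\partial_tw_j^\sharp|\le4D_0/h\ \text{ on }\overline Q,\qquad w_j^\sharp\le\beta+C_\beta h\ \text{ on }\Gamma, \tag{5}$$
where $C_\beta$ is independent of $h$ and $j$.

Let $x=(t,z)\in K_h$. Condition (H) applies to every $(t,z')$ with $|z'-z|\le r$. Hence the kernel at $x$ has compact support in $R$, and $L^\sharp(x)\le4\Lambda L(x)$. Integrate (3) against this kernel and take the infimum over $A$, using (4). This gives
$$\log\det Hw_j^\sharp-\partial_tw_j^\sharp-c\ \ge\ (\log f)^\sharp\ \ge\ -4\Lambda L\qquad\text{on }K_h. \tag{6}$$

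**Step 3: mixing.** Fix $\psi\in\mathcal L$ and $\eta>0$. Put
$$\Psi_0=(1-\theta)\psi+\theta w_j^\sharp,\qquad\Psi=\Psi_0+\eta(\rho-t-1).$$
We claim that $\Psi\in\mathcal L$ for all sufficiently small $h$, uniformly in $j$.

Clearly $H\Psi\ge H\Psi_0+\eta I>0$. By (5), $\Psi\le\beta$ on $\Gamma$ once $C_\beta h\le\eta$. Put
$$M=\max_{\overline Q}\big(|\partial_t\psi|+|c|+|\log\det H\psi|\big),\qquad L_0=2M+2,$$
and take $h$ so small that $L_0\le1/(2\Lambda h)$. The operator
$$\mathcal M(g)=\log\det Hg-\partial_tg-c$$
is concave, and $\mathcal M(\Psi)\ge\mathcal M(\Psi_0)+\eta$. We check the differential inequality on three regions of $\overline Q$.

*Region $L\le L_0$.* This is a compact subset of $\{f>0\}$ that does not depend on $h$. On it, $(\log f)^\sharp\ge\log f-\eta$ for small $h$. The first inequality in (6) gives
$$\mathcal M(\Psi)\ge(1-\theta)\log f+\theta(\log f-\eta)+\eta\ge\log f .$$

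*Region $L_0\le L\le1/(2\Lambda h)$.* The second inequality in (6) gives
$$\mathcal M(\Psi)\ge-M-4\theta\Lambda L\ge-M-L/2\ge1-L=\log f .$$

*Region $L>1/(2\Lambda h)$, which contains the zeros of $f$.* By (5) and the choice of $\theta$,
$$fe^{\partial_t\Psi+c}\le\exp\Big(1-\frac1{2\Lambda h}+M+\frac{4\theta D_0}h\Big)\le\exp\Big(1+M-\frac1{4\Lambda h}\Big).$$
For small $h$ this is at most $\eta^n\le\det H\Psi$. The claim is proved.

**Step 4: optimization.** Choose $j_k\to\infty$ and $x_k\to x_0$ with $u_{j_k}(x_k)\to u(x_0)$. For fixed $h$, the functions $w_j^\sharp$ are uniformly Lipschitz. So (5) implies
$$\liminf_kw_{j_k}^\sharp(x_0)\ge u(x_0)+\varepsilon\rho(z_0)-Ch .$$
Insert this in $m\ge\Psi(x_0)$. Let $h\to0$, then $\eta\to0$, and then take the supremum over $\psi\in\mathcal L$. Since $\theta$ does not depend on $\psi$,
$$m\ge(1-\theta)m+\theta\big(u(x_0)+\varepsilon\rho(z_0)\big).$$
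Thus $m\ge u(x_0)+\varepsilon\rho(z_0)$. Let $\varepsilon\to0$. ∎

## 5. The comparison principle

We prove Theorem 4(a) in the following stronger form, which Section 6 needs.

> $(\ast)$ *The comparison inequality holds whenever $u$ is bounded and upper semicontinuous on $[0,T)\times\overline\Omega$, and $u={\limsup}^*u_j$ in $\Omega_T$ for uniformly bounded regular subsolutions $u_j$.*

Theorem 4(a) is the case of a constant sequence.

*Proof.* By shortening the time interval, we may assume that $T<\infty$ and that $f$ is bounded. Suppose the inequality fails. For small $\delta>0$, the function $u-v+\delta\rho-\delta/(T-t)$ attains a positive maximum at some $x_0=(t_0,z_0)\in\Omega_T$. Put $a=u(x_0)$ and $d=a-v(x_0)>0$. Define
$$\sigma(x)=\delta\rho(z)-\frac\delta{T-t}-\delta|x-x_0|^2+\text{const},\qquad\sigma(x_0)=0 .$$
Then $H\sigma\ge0$, and $u+\sigma<v+d$ away from $x_0$. Write $\partial_t\sigma(x_0)=-4\gamma<0$, and put $c=F(x_0,a)+2\gamma$.

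Choose $\varepsilon>0$ and a neighbourhood $U$ of $x_0$ on which
$$\partial_t\sigma\le-3\gamma,\qquad|\sigma|<\varepsilon,\qquad u<a+\varepsilon,\qquad v>v(x_0)-\varepsilon,$$
and such that
$$|F(x,r)-F(x_0,a)|\le\gamma\qquad(x\in U,\ |r-a|\le3\varepsilon).$$
For large $A$, the function $\ell=a-2\varepsilon+A|z-z_0|^2$ is a subsolution of $(E_c)$. Shrink $U$ so that $\ell<a-\varepsilon$ on $U$.

The functions $w_j=\max(u_j+\sigma,\ell)$ are regular subsolutions of $(E_c)$ in $U$. To see this, let $q$ touch $w_j$ from above. If $w_j=\ell$ at the contact point, then $q$ touches $\ell$. Otherwise $q-\sigma$ touches $u_j$ at a point where $u_j\ge a-3\varepsilon$, and
$$\det Hq\ge\det H(q-\sigma)\ge fe^{\partial_tq+3\gamma+F(x_0,a)-\gamma}=fe^{\partial_tq+c}.$$

The upper relaxed limit of the $w_j$ is $w=\max(u+\sigma,\ell)$. It satisfies
$$w(x_0)=a,\qquad w<\min(v+d,\ a+2\varepsilon)\ \text{ on }U\setminus\{x_0\}.$$
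Take a cylinder $Q\ni x_0$ as in Section 4, with $\overline Q\subset U$. Semicontinuity and a partition of unity give a smooth $\beta$ with
$$w<\beta<\min(v+d,\ a+2\varepsilon)\quad\text{on }\Gamma .$$
By compactness, $\beta-v\le d'$ on $\Gamma$ for some $d'\in(0,d)$.

Proposition 10 gives $\psi\in\mathcal L$ with $\psi(x_0)-v(x_0)>d'$. Also $\psi\le\max_\Gamma\beta<a+2\varepsilon$. For small $\eta>0$, the function $\psi-v-\eta/(t_2-t)$ has a maximum greater than $d'$. This maximum is attained at an interior point $x\in Q$.

At $x$ we have $v<\psi<a+2\varepsilon$, so $F(x,v(x))\le c-\gamma$. The supersolution inequality at $x$ now gives
$$0<\det H\psi\le fe^{\partial_t\psi+c-\gamma}\le e^{-\gamma}\det H\psi,$$
a contradiction. ∎

## 6. Existence: proof of Theorem 4(b)

Uniqueness follows from part (a). It therefore suffices to solve the problem on each shorter time interval. So assume that $T<\infty$ and that the standing assumptions hold up to $t=T$.

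Following [DLT], we use Perron's method with continuous subsolutions. Let $\mathcal P$ be the set of subsolutions $u\in C([0,T]\times\overline\Omega)$ with $u\le b$ on $\partial_0\Omega_T$. Put $\varphi=\sup\mathcal P$.

**Barriers.** For every $\varepsilon>0$, the function $b_0+\varepsilon\rho-\varepsilon-Ct$ belongs to $\mathcal P$ if $C$ is large. If $\beta$ is smooth and $b-\varepsilon\le\beta\le b$ on $\partial_0\Omega_T$, then $\beta+A\rho\in\mathcal P$ for large $A$.

On the other hand, $\varphi\le\hat b$, where $\hat b(t,\cdot)$ is the harmonic extension of $b(t,\cdot)|_{\partial\Omega}$. The function $\hat b$ is continuous.

Thus $\varphi$ is bounded and lower semicontinuous, and $\varphi=b$ on $\partial_0\Omega_T$. Its upper semicontinuous regularization $\varphi^*$ equals $b$ on the lateral boundary. Since $\mathcal P$ is closed under maxima, Lindelöf's theorem gives a sequence $u_j\in\mathcal P$ increasing to $\varphi$. In particular, $\varphi^*={\limsup}^*u_j$.

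**$\varphi$ is a supersolution.** Otherwise some $q$ touches $\varphi$ from below at $x_0\in\Omega_T$, with $Hq>0$ and $\det Hq>fe^{\partial_tq+F(x_0,q)}$ there. For small $\gamma,s>0$, the function
$$\tilde q=q+\gamma\big(s^2/2-|x-x_0|^2\big)$$
is a classical subsolution on $\{|x-x_0|\le s\}$. On the boundary of this ball, $\tilde q<\varphi$. By compactness, $\tilde q<u_j$ there for large $j$. Replacing $u_j$ by $\max(u_j,\tilde q)$ inside the ball gives an element of $\mathcal P$ that exceeds $\varphi$ at $x_0$. This is impossible.

**The initial value.** We show that $\varphi^*(0,\cdot)\le b_0$. For integers $k>1/T$, the sets
$$E_k=\Big\{z\in\Omega:\ \operatorname{dist}(z,\partial\Omega)\ge1/k,\ \int_0^{1/k}L(t,z)\,dt\le k\Big\}$$
are compact by Fatou's lemma. Their union is $\Omega\setminus N$, and $(0,1/k)\times E_k\subset R$.

All $u_j$ are subsolutions of $(E_c)$, with $c=\min_xF(x,u_1(x))$. Apply Lemma 7 with $a=0$ and $\varepsilon=1$. We obtain uniformly bounded continuous subsolutions $w_j$ with
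$$u_j(t,\cdot)-b_0\le w_j(t,\cdot)-w_j(0,\cdot).$$
Let $E\subset E_k$ be compact. Integration by parts against a cutoff function bounds the mass of $\operatorname{tr}Hw_j(s,\cdot)$ on $E$ by a constant $C_k$, independent of $j$ and $s$. Evaluate (3), with $A=I$, on $(0,t)\times E$. For $t<1/k$ this gives
$$\int_E\big(u_j(t,\cdot)-b_0\big)\,dV\le C_kt+\int_0^t\!\!\int_E(L+|c|)\,dV\,ds. \tag{7}$$
The right-hand side is independent of $j$ and tends to $0$ with $t$.

Fix $z_0\in\Omega$. Choose $j_i$ and $(t_i,z_i)\to(0,z_0)$ with $u_{j_i}(t_i,z_i)\to\varphi^*(0,z_0)$. Along a subsequence, $u_{j_i}(t_i,\cdot)$ converges in $L^1$ to a bounded psh function $U\le\hat b(0,\cdot)$. The sub-mean value inequality gives $U(z_0)\ge\varphi^*(0,z_0)$.

By (7), $U\le b_0$ almost everywhere on $\Omega\setminus N$. So the plurifine open set $O=\{U>b_0\}$ satisfies $|O\setminus N|=0$. By (A), $(dd^cb_0)^n$ vanishes on $O$. The domination principle gives $U\le b_0$, and hence $\varphi^*(0,z_0)\le b_0(z_0)$.

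**Conclusion.** Statement $(\ast)$, applied to $\varphi^*$ and $\varphi$, gives $\varphi^*\le\varphi$. Thus $\varphi$ is continuous on $[0,T)\times\overline\Omega$. By Dini's theorem, $u_j\to\varphi$ locally uniformly. So $\varphi$ is also a subsolution, and it solves (P). ∎

## 7. Proofs of Theorem 1 and Corollary 3

Uniqueness and sufficiency in Theorem 1 follow from Lemma 5 and Theorem 4. For necessity, let $\varphi$ be a solution. Fix balls $B\Subset B'\Subset\Omega$.

**An envelope.** Let $h_B$ be the harmonic extension of $b_0|_{\partial B}$. Let $G_j\Subset B\setminus N$ be open sets increasing to $B\setminus N$. Define
$$V_j=\big(\sup\{U\text{ psh in }B:\ U\le h_B\text{ in }B,\ U\le b_0\text{ on }G_j\}\big)^* .$$
Since $G_j$ is open and $b_0,h_B$ are continuous, $V_j$ itself belongs to this family. Balayage in a ball relatively compact in $B\setminus\overline{G_j}$ preserves the family. Therefore
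$$(dd^cV_j)^n=0\quad\text{on }B\setminus\overline{G_j}\supset N\cap B. \tag{8}$$

The $V_j$ decrease to a psh function $V$ with $b_0\le V\le h_B$, and $V=b_0$ on $B\setminus N$. Extended by $b_0$ outside $B$, the function $V$ is bounded and psh in $\Omega$.

**We show that $V=b_0$.** Fix $\tau_0\in(0,T)$, and take $C_1,c_1$ from (1) for $K=\overline B$. Fix $\varepsilon>0$. Choose $C$ so large that, on $[0,\tau_0]\times\overline{B'}$,
$$b_0-\varepsilon-Ct\le\varphi,\qquad (f+2C_1)\,e^{-C+F(x,\sup V)}\le\varepsilon^n .$$

Let $0<\tau<\tau_0$. Since $\int_0^\tau dt/t=\infty$, there is a smooth nondecreasing function $\lambda$ with $\lambda(0)=0$ and $\lambda(\tau)=1$, such that $\lambda'$ is compactly supported in $(0,\tau)$ and
$$\lambda'(t)\,\|V-b_0\|_\infty\le c_1/t .$$
Let $V^r$ and $b_0^r$ be the standard mollifications in $z$ at scale $r$. Put
$$u=(1-\lambda(t))\,b_0^r+\lambda(t)V^r+\varepsilon\rho-2\varepsilon-Ct .$$

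For small $r$, we have $b_0^r\le b_0+\varepsilon$ on $\overline{B'}$ and $V^r=b_0^r$ on $\partial B'$. Thus $u\le\varphi$ on the parabolic boundary of $(0,\tau_0)\times B'$.

The product $\lambda'(t)(V^r-b_0^r)(z)$ vanishes unless $t\in\operatorname{supp}\lambda'$ and $z$ lies within distance $r$ of $N\cap\overline B$. For small $r$, uniform continuity and (1) give $f\le2C_1e^{-c_1/t}$ at all such points. Consequently,
$$fe^{\partial_tu}\le(f+2C_1)e^{-C}$$
throughout the cylinder. Since $Hu\ge\varepsilon I$ and $u\le\sup V$, the function $u$ is a smooth subsolution.

Theorem 4(a) gives $u\le\varphi$. At $t=\tau$, using $V\le V^r$, we get
$$V+\varepsilon\rho-2\varepsilon-C\tau\le\varphi(\tau,\cdot)\quad\text{on }B'.$$
The constant $C$ does not depend on $\tau$. Letting $\tau\to0$ and then $\varepsilon\to0$ gives $V=b_0$.

**Conclusion.** Let $\{z\in D:p(z)>0\}\subset N$ be a basic plurifine open set with $D\subset B$. By (8), $\max(p,0)\,(dd^cV_j)^n=0$ in $D$. Since $V_j\downarrow b_0$, the convergence theorem gives $\max(p,0)\,(dd^cb_0)^n=0$ in $D$.

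Up to a pluripolar set, the plurifine interior of $N\cap B$ is a countable union of such basic sets. Hence it carries no mass. As $B$ was arbitrary, Theorem 1 follows. ∎

*Proof of Corollary 3.* Take $f(t,z)=g(z)$, $F=0$ and $b(t,z)=b_0(z)$. Then $N=\{g=0\}$. By the result of [DLT] recalled in Section 1, admissibility is equivalent to solvability of (P). Apply Theorem 1. ∎

For a general density, $N\subset\{f(0,\cdot)=0\}$. So Corollary 3 also shows that admissibility of $(b_0,f(0,\cdot)\,dV)$ implies (A).

## 8. Sharpness: proof of Theorem 2

Put $\alpha=1/(s-1)\in(0,1)$. Let $\mathcal E(t)=\exp(-t^{-\alpha})$ for $t>0$, and $\mathcal E(t)=0$ for $t\le0$. Cauchy's estimates on discs of radius proportional to $t$ give the classical bounds $|\mathcal E^{(k)}|\le A^{k+1}(k!)^s$ on $\mathbb R$. Because $s>2$, the function $\log\mathcal E$ is integrable on $(0,1)$.

### (a) A continuum of solutions

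**The density.** Let $K_1\subset[1/3,2/3]$ be the symmetric Cantor set with endpoints $1/3$ and $2/3$ and contraction ratio $r$, where $2r^{1-\alpha}<1$. It has measure zero, and its gaps $(a_i,a_i')$ satisfy $\sum_i(a_i'-a_i)^{1-\alpha}<\infty$. Put
$$f_1(t)=\mathcal E(\tfrac13-t)+\mathcal E(t-\tfrac23)+\sum_i\mathcal E(t-a_i)\,\mathcal E(a_i'-t).$$
The terms are nonzero on disjoint intervals and satisfy uniform $G^s$ bounds. They are flat at the endpoints of these intervals, so their $C^k$ norms tend to $0$ with the gap length. Hence $f_1\in G^s$ and $0\le f_1\le1$. Its zero set is $K_1$, and $\int_0^1\log(1/f_1)<\infty$.

Set $f(t)=f_1(t/\tau)$ and $K=\tau K_1$, with $\tau\in(0,1)$ so small that
$$\int_0^\tau\log(1/f)\le\tfrac14,\qquad n\tau\log2<\tfrac14 .$$

**The solutions.** Let $\sigma$ be the Cantor function of $K$. It is continuous, nondecreasing and locally constant off $K$, with $\sigma(0)=0$ and $\sigma(\tau)=1$. For $0\le\lambda\le1/4$, put
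$$\gamma_\lambda(t)=\int_0^t\log(1/f)+\lambda\sigma(t).$$
By Theorem 4 with density $1$, there is a solution $\psi_\lambda$ of $\det H\psi=e^{\partial_t\psi}$ with data $b-\gamma_\lambda$. We claim that
$$\varphi_\lambda=\psi_\lambda+\gamma_\lambda$$
solves (P).

It is continuous and has boundary data $b$. For $t\notin K$, the function $\gamma_\lambda$ is smooth with $\gamma_\lambda'=-\log f$, so the equation holds. At times $t_0\in K$, the subsolution condition holds because $f(t_0)=0$ and the slices are psh.

For the supersolution condition at $t_0\in K$, we must exclude a test function $q$ touching $\varphi_\lambda$ from below at $x_0=(t_0,z_0)$ with $Hq(x_0)>0$. Since $f(t_0)=0$,
$$\frac{\gamma_\lambda(t)-\gamma_\lambda(t_0)}{t-t_0}\longrightarrow+\infty\qquad(t\to t_0). \tag{9}$$
Fix $M>0$ and put $\tilde q=q-\gamma_\lambda(t_0)-M(t-t_0)$. By (9), $\tilde q\le\psi_\lambda$ near $x_0$ for $t\le t_0$, with equality at $x_0$. Therefore
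$$\psi_\lambda-\tilde q+|x-x_0|^4+\frac\eta{t_0-t}$$
has local minima in $\{t<t_0\}$ that converge to $x_0$ as $\eta\downarrow0$. Apply the supersolution inequality for $\psi_\lambda$ at these points and pass to the limit. This gives
$$\det Hq(x_0)\le e^{\partial_tq(x_0)-M}.$$
As $M$ is arbitrary, this contradicts $Hq(x_0)>0$. The claim is proved.

**A continuum of them are distinct.** On $[0,\tau]$ we have $0\le\gamma_\lambda\le1/2$. Comparison with two explicit solutions of $\det H\psi=e^{\partial_t\psi}$ gives
$$\tfrac12|z|^2-1-nt\log2\ \le\ \psi_\lambda\ \le\ |z|^2-1\qquad(0\le t\le\tau).$$
Hence
$$\varphi_{1/4}(\tau,0)-\varphi_0(\tau,0)\ge\tfrac14-n\tau\log2>0 .$$
Comparison also gives $|\psi_\lambda-\psi_{\lambda'}|\le|\lambda-\lambda'|$. So $\lambda\mapsto\varphi_\lambda(\tau,0)$ is continuous and nonconstant, and it takes a continuum of values.

### (b) No solution

Take $f(t)=\mathcal E(\tau-t)$, where $\tau>0$ and $\tau^{1-\alpha}<1-\alpha$. Suppose that $\varphi$ solves (P).

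On $(0,\tau)\times\Omega$ the density is positive, and $|z|^2-1+\int_0^t\log(1/f)$ is a classical solution whose boundary values are at least $b$. Comparison and continuity give
$$\varphi(\tau,0)\le-1+\frac{\tau^{1-\alpha}}{1-\alpha}<0 .$$

Now let $\tau<t_1<1$. On $(\tau,t_1)\times\Omega$ the density vanishes, so $-M(t_1-t)$ is a subsolution. For large $M$ it lies below $\varphi$ on the parabolic boundary. Hence $\varphi(t_1,0)\ge0$. Letting $t_1\downarrow\tau$ contradicts the continuity of $\varphi$. ∎

**Remark 11 (the role of (J)).** Keep the same $\Omega,T,F,b$, and take $f=(t-\tau)^2$. By Theorem 1, (P) has a unique solution $\varphi$. As above, $\varphi(\tau,0)\le-1+\int_0^\tau\log(1/f)$. The function
$$u=-nt\log2+\begin{cases}|z|^2-1,&t<\tau,\\ \tfrac12(|z|^2-1),&t\ge\tau,\end{cases}$$
is an upper semicontinuous subsolution with $u\le b$ on $\partial_0\Omega_T$. For small $\tau$ we have $u(\tau,0)>\varphi(\tau,0)$. So comparison for discontinuous subsolutions can fail without (J), even for a polynomial density.

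**Remark 12 (compact manifolds).** Let $(X,\omega)$ be a compact Kähler manifold, and take $f$ as in part (a). Every $\gamma_\lambda(t)$ is a continuous viscosity solution of
$$(\omega+dd^c\varphi)^n=e^{\partial_t\varphi}f(t)\,\omega^n,\qquad\varphi(0,\cdot)=0.$$
Indeed, the equation holds classically off $K$, and by (9) no test function touches at times in $K$. Thus the global comparison principle discussed in [DGZ, §6.4.3] cannot hold for arbitrary smooth time-dependent semipositive volume forms.
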